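\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{H^{s}_{\varepsilon}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\gen}{gen}

\begin{document}
\title[Fractional magnetic Schr\"odinger equations]{Fractional magnetic Schr\"odinger equations: general nonlinearities and growth of the number of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count, up to constant phases, the solutions of
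\[
\e^{2s}(-\Delta)^s_{A/\e}u+V(x)u=f(|u|^2)u\quad\text{in }\R^N,
\]
where $s\in(0,1)$, $N\ge2$, $\e>0$ is small and $V$ has a local well with bottom $M$. For continuous potentials and every $C^1$ nonlinearity of Berestycki--Lions type, we find at least $\cat_{M_\delta}(M)$ solutions concentrating at $M$. Neither monotonicity nor the Ambrosetti--Rabinowitz condition is needed. For smoother potentials and power-like nonlinearities, we show that the number of solutions tends to infinity as $\e\to0$, whatever the topology of $M$, and that it is at least $c/\e$ when $s>1/2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the number of solutions $u:\R^N\to\C$ of
\begin{equation}\label{P}
\e^{2s}(-\Delta)^s_{A/\e}u+V(x)u=f(|u|^2)u\quad\text{in }\R^N
\end{equation}
for small $\e>0$. Here $s\in(0,1)$, $N\ge2$, $V\in C(\R^N,\R)$, $A\in C(\R^N,\R^N)$, and
\[
(-\Delta)^s_Au(x)=c_{N,s}\,\mathrm{P.V.}\int_{\R^N}\frac{u(x)-e^{\imath(x-y)\cdot A(\frac{x+y}2)}u(y)}{|x-y|^{N+2s}}\,dy
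\]
is the fractional magnetic Laplacian of d'Avenia and Squassina \cite{DS}. Each solution $u$ generates an \emph{orbit} $\{e^{\imath\vartheta}u:\vartheta\in\R\}$ of solutions, so we always count orbits.

Ambrosio and d'Avenia \cite{AD} bounded the number of solutions from below by the Ljusternik--Schnirelmann category of the set of minima of $V$, in the spirit of Cingolani and Lazzo \cite{CL}. They assume that $N\ge3$, that $A$ is H\"older continuous and that $\liminf_{|x|\to\infty}V>\inf V>0$. Their nonlinearity is $C^1$, subcritical and increasing, and satisfies the Ambrosetti--Rabinowitz condition. Ambrosio \cite{A} later obtained the same bound for continuous $f$ and without the condition on $V$ at infinity. Both papers work on the Nehari manifold, and so depend on the monotonicity of $f$.

For the nonlinearities of Berestycki and Lions \cite{BL} that manifold is not available. Existence was proved by Byeon and Jeanjean \cite{BJ} for $s=1$, $A=0$. The known multiplicity results give the cup-length of the set of minima plus one, which may be smaller than the category. They are due to Cingolani, Jeanjean and Tanaka \cite{CJT1,CJT2} for $s=1$, and to Cingolani and Gallo \cite{CG} for $s<1$, $A=0$.

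At higher energies, Chen and Wang \cite{CW} ($s=1$) and Chen and Gou \cite{CGou} ($s<1$) proved that the number of solutions tends to infinity as $\e\to0$, when $A=0$ and $V$ is $C^1$ with $\nabla V$ pointing out of a bounded domain. These results give no rate.

We go further in both directions. On the electric potential we impose the local condition of del Pino and Felmer \cite{DF}:
\begin{equation}\label{V}\tag{$V$}
V_1:=\inf_{\R^N}V>0,\qquad V_0:=\inf_\Lambda V<\min_{\partial\Lambda}V\quad\text{for some bounded open set }\Lambda.
\end{equation}
Put $M=\{x\in\Lambda:V(x)=V_0\}$ and $M_\delta=\{x:\operatorname{dist}(x,M)<\delta\}$. Then $\cat_{M_\delta}(M)$ is the least number of closed sets, each contractible in $M_\delta$, needed to cover $M$. Let $p=2N/(N-2s)$ and $F(t)=\int_0^tf$. We assume that $f\in C([0,\infty),\R)$ satisfies:
\begin{enumerate}[label=($f_\arabic*$)]
\item $f(0)=0$, and $t\mapsto f(t^2)t$ is of class $C^1$ on $[0,\infty)$;
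\item $\limsup_{t\to\infty}f(t)/t^{(p-2)/2}\le0$;
\item $F(t_0)>V_0t_0$ for some $t_0>0$.
\end{enumerate}

\begin{Th}\label{th1}
Assume \eqref{V} and $(f_1)$--$(f_3)$. For every $\delta>0$ there is $\e_\delta>0$ such that \eqref{P} has at least $\cat_{M_\delta}(M)$ orbits of nontrivial bounded solutions for all $\e\in(0,\e_\delta)$.

If $\e_n\to0$ and $u_n$ is one of these solutions for $\e=\e_n$, then along a subsequence there are points $x_n\to\bar x\in M$ such that $|u_n|(x_n+\e_n\,\cdot)$ converges in $H^s(\R^N)$ to a nontrivial solution of $(-\Delta)^sU+V_0U=f(U^2)U$.
\end{Th}

This contains the multiplicity theorem of \cite{AD}: take for $\Lambda$ a large ball. It also allows $f$ to be bounded, to oscillate or to change sign. To our knowledge the bound is new even for $A=0$. For example, if $M$ is a smoothly embedded Poincar\'e homology sphere and $\delta$ is small, the cup-length estimate gives two solutions, while $\cat_{M_\delta}(M)=4$ by \cite{GG}.

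For smoother data there are many more solutions. Consider the assumptions:
\begin{enumerate}
\item[$(V')$] for some $v\in(V_0,\min_{\partial\Lambda}V)$, the potential $V$ is $C^1$ and $\nabla V\ne0$ near $\{x\in\Lambda:V(x)=v\}$;
\item[$(A)$] $A$ is $C^1$ and its derivative $A'$ is bounded;
\item[$(f_4)$] there are $2<\theta\le q<p$ and $C_0\ge0$ such that $0<\theta F(t)\le2tf(t)\le qF(t)+C_0t$ for $t>0$.
\end{enumerate}
By Sard's theorem, $(V')$ follows from \eqref{V} if $V\in C^N(\Lambda)$. Condition $(A)$ admits constant magnetic fields, and $(f_4)$ admits all finite sums of subcritical powers with positive coefficients.

\begin{Th}\label{th2}
Assume \eqref{V}, $(V')$, $(A)$, $(f_1)$ and $(f_4)$. Let $\mathfrak n(\e)$ be the number of orbits of nontrivial solutions of \eqref{P}.
\begin{enumerate}[label=(\roman*)]
\item If $s>1/2$, there is $c>0$ such that $\mathfrak n(\e)\ge c/\e$ for all small $\e$.
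\item If $s\le1/2$, then $\mathfrak n(\e)\to\infty$ as $\e\to0$. If moreover $A'$ is locally H\"older continuous, there is $\gamma>0$ such that $\mathfrak n(\e)\ge\e^{-\gamma}$ for all small $\e$.
\end{enumerate}
\end{Th}

These rates also appear to be new for $A=0$.

To prove Theorem \ref{th1} we construct, near the concentrated ground states, a vector field $Z$ along which the energy $J$ is strictly concave. Adding a multiple of $(J'(u)Z(u))^2$ to $J$ turns the saddle into a well and creates no critical point of low energy. This device is a relative of Fletcher's exact penalty function \cite{Fl}. No uniqueness or nondegeneracy of the ground states is used.

For Theorem \ref{th2} we follow the scheme of \cite{CW,CGou}: penalization, a symmetric minimax, and a local Pohozaev identity. The new step is to replace the blow-up analysis at bounded energy by an iteration over spheres. It controls the magnetic force and, for $s>1/2$, works up to energies of order $1/\e$.

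Some questions remain open. Theorem \ref{th1} uses the differentiability in $(f_1)$, so it does not include the merely continuous nonlinearities of \cite{A,CG}. We do not know whether Theorem \ref{th2} holds for continuous potentials, or whether (i) holds for $s\le1/2$. The volume of the well suggests the stronger bound $c\e^{-N}$, which we have not proved. Our method excludes concentration at regular points of $V$, and for $s=1$, $N=2$ such concentration does occur at energies of order $1/\e$ \cite{AMN}.

Section \ref{sec2} contains the functional setting. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{sec3} and \ref{sec4}, which are independent of each other.

\subsection*{Notations}
We write $|\cdot|_m$ for the norm of $L^m(\R^N)$, $B_R=B_R(0)$ and $H^s=H^s(\R^N,\C)$. All Hilbert spaces are regarded as real. For a function $\xi$ on $\R^N$ we put
\[
\dd\xi=\xi(x)-\xi(y),\qquad\langle\xi\rangle=\tfrac12(\xi(x)+\xi(y)),\qquad\hat x=\tfrac12(x+y).
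\]
We set $k(z)=c_{N,s}|z|^{-N-2s}$; in double integrals, $k$ means $k(x-y)$. Constants $C$ are independent of $\e$ unless we say otherwise.

\section{The space $\h$}\label{sec2}

After the rescaling $x\mapsto\e x$, equation \eqref{P} reads
\begin{equation}\label{Pe}
(-\Delta)^s_{A_\e}u+V_\e u=f(|u|^2)u,\qquad A_\e=A(\e\,\cdot),\quad V_\e=V(\e\,\cdot).
\end{equation}
Put $\Phi(x,y)=(x-y)\cdot A(\e\hat x)$ and $Du(x,y)=u(x)-e^{\imath\Phi(x,y)}u(y)$. Let $\h$ be the Hilbert space of those $u\in L^2(\R^N,\C)$ for which
\[
\|u\|_\e^2=\langle u,u\rangle_\e=\frac12\iint k\,|Du|^2+\int V_\e|u|^2
\]
is finite. Solutions are understood in the weak sense in $\h$. On $H^s$ we use $[w]^2=\frac12\iint k|\dd w|^2$, its bilinear form $[\cdot,\cdot]$, and the norms $\|w\|_{(\mu)}^2=[w]^2+\mu|w|_2^2$. We abbreviate $\|w\|=\|w\|_{(V_0)}$.

The diamagnetic inequality $|\dd|u||\le|Du|$ (see \cite{DS}) gives $|u|\in H^s$ and $|u|_m\le C\|u\|_\e$ for $m\in[2,p]$. Moreover
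\[
|Du-\dd u|\le|u(y)|\min\{2,|\Phi|\}.
\]
Hence $\h$ embeds continuously in $H^s_{\rm loc}$, and compactly in $L^m_{\rm loc}$ for $m<p$. For the same reason $\|u\|_\e\le C\|u\|$ if $u$ is supported in $\Lambda/\e$ and $\e\le1$.

Bounded real Lipschitz functions $\xi$ are multipliers of $\h$, and expanding the products gives
\begin{align}
\Re\big(Du\,\overline{D(\xi u)}\big)&=\langle\xi\rangle|Du|^2+\tfrac12\,\dd\xi\,\dd(|u|^2),\label{id1}\\
|D(\xi u)|^2&=\Re\big(Du\,\overline{D(\xi^2u)}\big)+(\dd\xi)^2\,\Re\big(\overline{u(x)}e^{\imath\Phi}u(y)\big).\label{id2}
\end{align}

The first lemma freezes the coefficients by means of the magnetic translations
\[
T_{\e,y}w(x)=e^{\imath A(\e y)\cdot(x-y)}w(x-y).
\]

\begin{Lem}\label{freeze}
Let $\e_n\to0$, $\e_ny_n\to\bar x$, $T_n=T_{\e_n,y_n}$ and $\mu=V(\bar x)$.
\begin{enumerate}[label=(\roman*)]
\item For every $R$, we have $\langle T_nw,T_nw'\rangle_{\e_n}\to\langle w,w'\rangle_{(\mu)}$, uniformly for $w,w'$ supported in $\overline{B_R}$ and bounded in $H^s$.
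\item Let $\|T_nv_n\|_{\e_n}$ be bounded. Along a subsequence, $v_n\to w\in H^s$ a.e., and there is $\ell\ge0$ such that
\[
\|T_n(v_n-\varphi)\|_{\e_n}^2\to\|w-\varphi\|_{(\mu)}^2+\ell\quad\text{for all }\varphi\in H^s\text{ with compact support}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
The number $\|T_nw\|_{\e_n}$ is the magnetic norm of $w$ for the potential $V_n=V(\e_n(y_n+\cdot))$ and the phase
\[
\Phi_n(x,y)=(x-y)\cdot\big(A(\e_ny_n+\e_n\hat x)-A(\e_ny_n)\big).
\]
Let $D_n$ be the corresponding difference. For every $L>0$, uniformly in $|y|\le R$,
\[
\int k\,|e^{\imath\Phi_n}-1|^2\,dx\le o_n(1)L^{2-2s}+CL^{-2s}.
\]
So $\sqrt k(D_nw-\dd w)\to0$ in $L^2(\R^{2N})$, uniformly for $w$ as in (i). Since $V_n\to\mu$ locally uniformly, (i) follows.

In (ii), $(v_n)$ is bounded in $H^s_{\rm loc}$, so a subsequence converges a.e. Then $\sqrt kD_nv_n$ and $\sqrt{V_n}v_n$ are bounded in $L^2$ and converge a.e., hence weakly, to $\sqrt k\,\dd w$ and $\sqrt\mu\,w$. The analogous sequences for $\varphi$ converge strongly. The claim follows with $\ell=\lim\|T_nv_n\|_{\e_n}^2-\|w\|_{(\mu)}^2$.
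\end{proof}

Next we record Kato's inequality, proved for this operator in \cite{A}, together with an $L^\infty$ bound.

\begin{Lem}\label{kato}
Let $u\in\h$ solve $(-\Delta)^s_{A_\e}u+V_\e u=Wu$, where $W\in L^\infty+L^{N/2s}$ is real. Then
\begin{equation}\label{K}
[|u|,\varphi]+V_1\int|u|\varphi\le\int W|u|\varphi\quad\text{for all }0\le\varphi\in H^s.
\end{equation}
Suppose also that $|u|_p\le B$ and $W\le\Gamma(|u|)$, where $0\le\Gamma(t)=o(t^{p-2})$ as $t\to\infty$. Then $|u|_\infty\le K$, with $K$ depending only on $N,s,B,\Gamma$.
\end{Lem}

\begin{proof}
Let $0\le\varphi\in C_c^\infty$ and $u_\tau=(|u|^2+\tau^2)^{1/2}$. The map $z\mapsto z(|z|^2+\tau^2)^{-1/2}$ is Lipschitz and commutes with rotations, so $\varphi u/u_\tau\in\h$. The convexity of $z\mapsto(|z|^2+\tau^2)^{1/2}$ gives
\[
\Re\big(Du\,\overline{D(\varphi u/u_\tau)}\big)\ge\dd u_\tau\,\dd\varphi.
\]
Test the equation with $\varphi u/u_\tau$ and let $\tau\to0$, using $|\dd u_\tau|\le|\dd|u||$. By density we obtain \eqref{K}.

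Put $v_j=(|u|-K(1-2^{-j-1}))_+$, $Y_j=|v_j|_p^p$ and $\eta=\sup_{t\ge K/2}\Gamma(t)t^{2-p}$. Where $v_{j+1}>0$ we have $|u|\le2^{j+3}v_j$. Taking $\varphi=v_{j+1}$ in \eqref{K} and using the Sobolev inequality, we get
\[
Y_{j+1}\le(C\eta\,2^{jp}Y_j)^{p/2},\qquad Y_0\le B^p.
\]
Since $p/2>1$, this forces $Y_j\to0$ if $\eta$ is small, that is, if $K$ is large.
\end{proof}

\section{A first multiplicity result}\label{sec3}

Here we prove Theorem \ref{th1}. \emph{Until the last step of its proof we assume that $f$ has compact support.}

Then $g(z)=f(|z|^2)z$ belongs to $C_c^1(\C,\C)$, with derivatives taken in the real sense, and $g'(0)=0$. So for every $\eta>0$,
\begin{equation}\label{growth}
|F(|z|^2)|+|g(z)||z|\le\eta|z|^2+C_\eta|z|^p,\qquad|g'(z)-g'(z')|\le\eta+C_\eta|z-z'|^{p-2}.
\end{equation}
Consequently the functionals
\[
J_\e(u)=\frac12\|u\|_\e^2-\frac12\int F(|u|^2),\qquad I(w)=\frac12\|w\|^2-\frac12\int F(|w|^2)
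\]
are $C^2$ on $\h$ and $H^s$ respectively. Their second derivatives are bounded and uniformly continuous, uniformly in $\e$.

We start with the limit problem. Let $\cG(w)=\frac12\int(F(|w|^2)-V_0|w|^2)$. By $(f_3)$, a function equal to $\sqrt{t_0}$ on a large ball and cut off in a layer of width one provides
\begin{equation}\label{w0}
w_0\in C_c^\infty\quad\text{with}\quad|w_0|^2\le t_0,\quad\cG(w_0)>0.
\end{equation}
Also $\cG(w)\le-\frac{V_0}4|w|_2^2+C[w]^p$. We may therefore define $b\in(0,\infty)$ and $c_0$ by
\[
\frac{b^{2-p}}p=\sup_{w\ne0}\frac{\cG(w)}{[w]^p},\qquad c_0=\Big(\frac12-\frac1p\Big)b^2.
\]
Let $\cS$ be the set of maximizers with $[w]=b$. Then
\begin{equation}\label{sphere}
I(w)\ge\frac{[w]^2}2-\frac{b^{2-p}}p[w]^p;\quad\text{if }[w]=b,\text{ then }I(w)\ge c_0,\text{ with equality exactly on }\cS.
\end{equation}
The next lemma is essentially known (compare \cite{BL,ChW,CG}). We prove it in the form we need.

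\begin{Lem}\label{limit}
The set $\cS$ is nonempty and compact up to translations. Its elements are critical points of $I$ of the form $e^{\imath\vartheta}U$ with $U\ge0$.
\end{Lem}

\begin{proof}
The quotient is invariant under dilations, so there are sequences with $[w_n]=b$ and $\cG(w_n)\to b^2/p$. Any such sequence is bounded in $H^s$. It cannot tend to zero in $L^m$ for $m\in(2,p)$, because $F(t)\le V_0t+Ct^{m/2}$. By Lions' lemma \cite[Lemma 2.2]{FQT}, after translations a subsequence converges weakly and a.e. to some $w\ne0$.

The Brezis--Lieb lemma \cite{BrL} gives $\cG(w_n)=\cG(w)+\cG(w_n-w)+o(1)$. With $t=[w]^2/b^2\in(0,1]$ we obtain $1\le t^{p/2}+(1-t)^{p/2}$. Hence $t=1$ and $[w_n-w]\to0$. Then
\[
\frac{b^2}p\le\frac{b^2}p-\frac{V_0}4|w_n-w|_2^2+o(1),
\]
so $w_n\to w\in\cS$ in $H^s$.

Each $w\in\cS$ minimizes $b^{2-p}[\cdot]^p/p-\cG$, and the Euler equation is $I'(w)=0$. Maximality also forces $[|w|]=[w]$, so $w$ has constant phase.
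\end{proof}

\begin{Lem}\label{direction}
There are $a>0$ and a uniformly continuous map $\cS\ni U\mapsto Z_U\in H^s$, commuting with translations and constant phases, such that
\[
\|Z_U\|=1,\qquad I''(U)[Z_U,Z_U]\le-3a.
\]
Moreover, the following holds for all small $\tau>0$. If $U\in\cS$, $\|w-U\|\le\tau^2$ and $\|z-Z_U\|\le\tau$, then $[w+tz]=b$ for some $t\in[-\tau,\tau]$.
\end{Lem}

\begin{proof}
Since $g$ is Lipschitz, $\|g(w)\|_{H^\sigma}\le C\|w\|_{H^\sigma}$ for $\sigma\in[0,1]$. Bootstrapping in the equation shows that $\cS$ is bounded in $H^{1+2s}$.

Let $0\le U\in\cS$ and $v=\partial_1U$. Differentiating the equation gives $I''(U)[v,v]=0$. The function $v$ changes sign, since $0\ne U\in L^2$. Hence $[|v|]<[v]$, and so $I''(U)[|v|,|v|]<0$. Set
\[
Z_{e^{\imath\vartheta}U}=e^{\imath\vartheta}|v|/\||v|\|.
\]
The map $U\mapsto|v|$ is continuous into $L^2$ and bounded in $H^{\min\{2s,1\}}$, hence continuous into $H^s$. Lemma \ref{limit} now gives the constant $a$ and the uniform continuity.

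If $[U,Z_U]=0$, then $[U+tZ_U]=b+O(t^2)$, and \eqref{sphere} yields $I(U+tZ_U)\ge c_0-O(t^4)$. This contradicts $I''(U)[Z_U,Z_U]<0$. So $|[U,Z_U]|$ has a positive lower bound on $\cS$. Finally
\[
[w\pm\tau z]^2-b^2=\pm2\tau[U,Z_U]+O(\tau^2),
\]
and these two numbers have opposite signs.
\end{proof}

We now transfer this direction to $\h$. We fix a small $\tau>0$, and then $r\in(0,\tau^2/4)$ small in terms of $\tau$. By Lemma \ref{limit} there are $U_1,\dots,U_l\in\cS$, $R>0$ and $w_j,z_j\in C_c^\infty(B_R)$ with
\[
\|w_j-U_j\|<r,\qquad\|z_j-Z_{U_j}\|<r,
\]
such that each element of $\cS$ is at distance less than $r$ from some $e^{\imath\vartheta}w_j(\cdot-y)$. Since $\cat_{M_\delta}(M)$ is nonincreasing in $\delta$, we may assume that $\overline{M_{2\delta}}\subset\Lambda$ and that $V\le V_0+r$ on $M_{2\delta}$.

Let $\alpha=(j,\vartheta,y)$ range over $\{1,\dots,l\}\times(\R/2\pi\mathbb Z)\times(M_{2\delta}/\e)$, with the product measure $d\alpha$. Put
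\[
w_\alpha=e^{\imath\vartheta}T_{\e,y}w_j,\qquad z_\alpha=e^{\imath\vartheta}T_{\e,y}z_j,
\]
\[
d_\e(u)=\inf\{\|u-w_\alpha\|_\e:\e y\in M_\delta\},\qquad\Omega_\e=\{u\in\h:d_\e(u)<3r\}.
\]
We call $\alpha$ a \emph{centre} of $u$ if $\e y\in M_\delta$ and $\|u-w_\alpha\|_\e<3r$.

Choose a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $[0,16r^2]$ and to $0$ on $[25r^2,\infty)$. With $\lambda_\alpha(u)=\zeta(\|u-w_\alpha\|_\e^2)$, define on $\Omega_\e$
\[
Z_\e(u)=\frac{\int\lambda_\alpha(u)z_\alpha\,d\alpha}{\int\lambda_\alpha(u)\,d\alpha},\qquad\beta_\e(u)=\frac{\int\lambda_\alpha(u)\,\e y\,d\alpha}{\int\lambda_\alpha(u)\,d\alpha}.
\]
The barycenter $\beta_\e$ is modelled on the centre of mass in \cite{CJT1}. Under constant phases, $\Omega_\e$ and $\beta_\e$ are invariant and $Z_\e$ is equivariant. It is therefore enough to consider centres with $\vartheta=0$.

\begin{Lem}\label{field}
For small $\e$, the maps $Z_\e$ and $\beta_\e$ are $C^1$ on $\Omega_\e$. If $u$ has centre $(i,0,y_0)$ and $T=T_{\e,y_0}$, then:
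\begin{enumerate}[label=(\roman*)]
\item $|\beta_\e(u)-\e y_0|\le2R\e$, and $Z_\e(u)$ and all $Z_\e'(u)v$ are supported in $\overline{B_{3R}(y_0)}$;
\item $\|Z_\e'(u)\|\le C$, $\|T^{-1}Z_\e(u)\|_{C^2}\le C$ and $\|T^{-1}Z_\e(u)-Z_{U_i}\|\le\tau$;
\item $J_\e''(u+tZ_\e(u))[Z_\e(u),Z_\e(u)]\le-2a$ for $|t|\le\tau$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $\lambda_\alpha(u)\ne0$, then $\|w_\alpha-Tw_i\|_\e<8r$. Since $\inf_\cS|U|_2>0$ and $r$ is small, the two supports meet. So $|y-y_0|\le2R$, which gives (i).

For bounded $y-y_0$ and fixed $w\in C_c^\infty$, the continuity of $A$ gives
\begin{equation}\label{frame}
T^{-1}e^{\imath\vartheta}T_{\e,y}w=\sigma w+o(1)\ \text{ in }C^2,\qquad\sigma w:=e^{\imath\vartheta-\imath A(\e y)\cdot(y-y_0)}w(\cdot-y+y_0),
\end{equation}
uniformly as $\e\to0$. Thus $\lambda_\alpha(u)=1$ when $j=i$ and $|\vartheta|+|y-y_0|\le r'$, for some $r'>0$ independent of $\e$. The denominators are therefore bounded below, while the set where $\lambda_\alpha(u)\ne0$ has bounded measure. This proves the regularity and the first two bounds in (ii).

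If $\lambda_\alpha(u)\ne0$, then \eqref{frame} and Lemma \ref{freeze}(i) give $\|\sigma U_j-U_i\|\le11r$. Since $\sigma Z_{U_j}=Z_{\sigma U_j}$, uniform continuity yields $\|T^{-1}z_\alpha-Z_{U_i}\|\le\tau$ for small $r$. Averaging over $\alpha$ completes (ii).

Finally, let $z=T^{-1}Z_\e(u)$. By Lemma \ref{freeze}(i),
\[
J_\e''(Tw_i)[Tz,Tz]=I''(w_i)[z,z]+O(r)+o(1).
\]
Moreover $\|u+tTz-Tw_i\|_\e\le3r+3\tau$. For small $\tau$, (iii) follows from Lemma \ref{direction} and the uniform continuity of $J_\e''$ and $I''$.
\end{proof}

We can now introduce the phase invariant $C^1$ functionals
\[
P_\e(u)=J_\e'(u)Z_\e(u),\qquad\Psi_\e(u)=J_\e(u)+\frac1aP_\e(u)^2\qquad(u\in\Omega_\e).
\]
By Lemma \ref{field}(iii), for $|t|\le\tau$,
\begin{equation}\label{concave}
J_\e(u+tZ_\e(u))\le J_\e(u)+tP_\e(u)-at^2\le\Psi_\e(u)-\frac a2t^2.
\end{equation}
This inequality yields the following compactness result.

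\begin{Prop}\label{conc}
Let $\e_n\to0$, let $u_n\in\Omega_{\e_n}$ have centre $(i,0,y_n)$, and suppose that $\limsup\Psi_{\e_n}(u_n)\le c_0$. Put $T_n=T_{\e_n,y_n}$. Along a subsequence, $\e_ny_n\to\bar x\in M$ and there is $U\in\cS$ such that
\begin{equation}\label{strong}
\|u_n-T_n\varphi\|_{\e_n}\to\|U-\varphi\|\quad\text{for all }\varphi\in H^s\text{ with compact support}.
\end{equation}
Moreover $|u_n|(\cdot+y_n)\to|U|$ in $H^s$.
\end{Prop}

\begin{proof}
We may assume that $\e_ny_n\to\bar x\in\Lambda$, so $V(\bar x)\ge V_0$. Apply Lemma \ref{freeze}(ii) to $v_n=T_n^{-1}u_n$. The choice $\varphi=w_i$ gives $\ell\le9r^2$ and $\|w-U_i\|\le4r\le\tau^2$. Letting $\varphi\to w$ gives
\[
\limsup|v_n-w|_2^2\le\ell/V_1,\qquad\limsup|v_n-w|_p^2\le C\ell.
\]
Since $r$ is small, \eqref{growth} implies $\limsup\int F(|v_n-w|^2)\le\ell/2$.

By Lemma \ref{field} we may assume that $T_n^{-1}Z_{\e_n}(u_n)\to z$ in $C^1$, where $z$ has compact support and $\|z-Z_{U_i}\|\le\tau$. Lemma \ref{direction} provides $|t|\le\tau$ with $[w+tz]=b$. By \eqref{concave} and the Brezis--Lieb lemma,
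\[
c_0-\frac a2t^2\ge\liminf J_{\e_n}(u_n+tZ_{\e_n}(u_n))\ge I(w+tz)+\frac{V(\bar x)-V_0}2|w+tz|_2^2+\frac\ell4.
\]
But $I(w+tz)\ge c_0$ by \eqref{sphere}. Hence $t=0$, $\ell=0$, $V(\bar x)=V_0$ and $U:=w\in\cS$. This proves \eqref{strong}.

Lastly, $|v_n|\to|U|$ in $L^2$. The diamagnetic inequality and Fatou's lemma give $\limsup[|v_n|]\le[U]=[|U|]$, so the convergence holds in $H^s$.
\end{proof}

Write $\Psi_\e^c=\{u\in\Omega_\e:\Psi_\e(u)\le c\}$.

\begin{Lem}\label{natural}
There is $h_0>0$ such that, for small $\e$, the set $\Psi_\e^{c_0+h_0}$ is closed in $\h$ and is mapped into $M_\delta$ by $\beta_\e$. In this set $\Psi_\e$ satisfies the Palais--Smale condition, and its critical points are nontrivial critical points of $J_\e$.
\end{Lem}

\begin{proof}
We claim that, for small $h_0$ and $\e$,
\begin{equation}\label{three}
d_\e(u)\le r,\qquad\beta_\e(u)\in M_\delta,\qquad P_\e'(u)Z_\e(u)\le-a\qquad\text{on }\Psi_\e^{c_0+h_0}.
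\end{equation}
It suffices to check this for large $n$ along a subsequence as in Proposition \ref{conc}. The first property follows from \eqref{frame} and \eqref{strong}, with $\varphi=e^{\imath\vartheta}w_j(\cdot-y)$ chosen so that $\|U-\varphi\|<r$. The second follows from Lemma \ref{field}(i). For the third, write
\[
P_\e'Z_\e=J_\e''[Z_\e,Z_\e]+J_\e'[Z_\e'Z_\e].
\]
The first term is at most $-2a$. The vectors $Z_{\e_n}'(u_n)Z_{\e_n}(u_n)$ are bounded and supported in $\overline{B_{3R}(y_n)}$. By \eqref{strong} and Lemma \ref{freeze}(i), the second term is thus bounded by $C\|U-\varphi\|+C\|I'(\varphi)\|+o(1)$ for every $\varphi\in C_c^\infty$. Since $I'(U)=0$, it tends to zero. This proves \eqref{three}, and with it the closedness.

By \eqref{three},
\[
|\Psi_\e'Z_\e|=|P_\e|\,\Big|1+\frac2aP_\e'Z_\e\Big|\ge|P_\e|.
\]
As $J_\e'=\Psi_\e'-\frac2aP_\e P_\e'$ and $P_\e'$ is bounded, we get $\|J_\e'\|\le C\|\Psi_\e'\|$ on $\Psi_\e^{c_0+h_0}$. Also $0\notin\Omega_\e$.

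It remains to show that, for fixed $\e$, a sequence $(u_n)\subset\Omega_\e$ with $J_\e'(u_n)\to0$ has a convergent subsequence. We may assume that the centres converge and that $u_n\rightharpoonup u$. Then $v_n=u_n-u$ satisfies $\|v_n\|_\e\le7r$ for large $n$. Since $|g(u_n)|\le|g(v_n)|+C|u|$ and $r$ is small, \eqref{growth} gives
\[
\|v_n\|_\e^2\le\int|g(v_n)||v_n|+C\int|u||v_n|+o(1)\le\tfrac12\|v_n\|_\e^2+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix $h\in(0,h_0)$. For a closed set $Y\subset\Psi_\e^{c_0+h_0}$, let $\iota(Y)$ be the least number of closed subsets covering $Y$ on each of which $\beta_\e$ is homotopic in $M_\delta$ to a constant. This index is monotone and subadditive, and it does not decrease under deformations in $\Psi_\e^{c_0+h_0}$.

Choose $\varphi\in C_c^\infty$ so close to $U_1$ that $\|\varphi-w_1\|<2r$ and $I(\varphi)+\frac4a\|I'(\varphi)\|^2<c_0+h$. For small $\e$, Lemmas \ref{freeze}(i) and \ref{field} show that $\Theta(x)=T_{\e,x/\e}\varphi$ maps $M$ continuously into $\Psi_\e^{c_0+h}$, with $|\beta_\e(\Theta(x))-x|\le2R\e<\delta$. So $\beta_\e\circ\Theta$ is homotopic to the inclusion $M\subset M_\delta$. Pulling back covers, we obtain
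\[
\iota(\Psi_\e^{c_0+h})\ge\cat_{M_\delta}(M).
\]

Suppose that $\Psi_\e^{c_0+h}$ contains finitely many critical orbits, $n_c$ of them at level $c$. The map $\beta_\e$ is constant on each orbit, so these $n_c$ orbits have a neighbourhood of index at most $n_c$. The deformation lemma \cite[Theorem A.4]{R} applies, since by Lemma \ref{natural} the descending flow stays in a closed subset of $\h$ contained in $\Omega_\e$. For each $c\le c_0+h$ it gives $\eta>0$ such that
\[
\iota(\Psi_\e^{c+\eta})\le\iota(\Psi_\e^{c-\eta})+n_c.
\]
As $\Psi_\e$ is bounded below, we conclude that $\sum_cn_c\ge\cat_{M_\delta}(M)$. So in every case $J_\e$ has at least this many critical orbits in $\Psi_\e^{c_0+h}$. Letting $h=h(\e)\to0$ slowly enough, we obtain the concentration statement from Proposition \ref{conc}.

Now let $f$ be general. Multiply it by a smooth compactly supported function with values in $[0,1]$ and equal to $1$ on $[0,L]$, where $L\ge t_0$. By \eqref{w0}, the corresponding number $b$ is bounded independently of $L$. By the concentration statement and the Sobolev inequality, there is $B$ independent of $L$ such that the solutions found above satisfy $|u|_p\le B$ for small $\e$. Lemma \ref{kato} with $\Gamma(t)=f(t^2)_+$ gives $|u|_\infty\le K$, with $K$ independent of $L$. If we choose $L\ge K^2$ from the start, these functions solve \eqref{Pe}.
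\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec4}

We assume the hypotheses of Theorem \ref{th2}. Integrating $(f_4)$ gives $F(t)\ge ct^{\theta/2}-C$ and $0\le f(t)\le C(1+t^{(q-2)/2})$.

We first penalize the problem, as in \cite{DF,CGou}. Choose $v'\in(v,\min_{\partial\Lambda}V)$ so that $V$ is $C^1$, with $\nabla V\ne0$, near the compact set
\[
\Sigma=\{x\in\Lambda:v\le V(x)\le v'\}.
\]
Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,v]$ and to $0$ on $[v',\infty)$. Put $\chi=\zeta(V)$ in $\Lambda$ and $\chi=0$ elsewhere. With $\ell=\frac12-\frac1\theta$, define
\[
\tilde f=\min\{f,\ell V_1\},\qquad\hat f(x,t)=\chi(x)f(t)+(1-\chi(x))\tilde f(t).
\]
Let $\tilde F,\hat F$ be the primitives in $t$ vanishing at $0$, and set
\[
\hat J_\e(u)=\frac12\|u\|_\e^2-\frac12\int\hat F(\e x,|u|^2).
\]
Fix $a_0>0$ such that $f\le\ell V_1$ on $[0,a_0^2]$. A critical point of $\hat J_\e$ solves \eqref{Pe} provided $|u|\le a_0$ wherever $\chi(\e x)<1$.

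\begin{Lem}\label{minimax}
For small $\e$ and every integer $1\le l\le1/\e$, the functional $\hat J_\e$ has at least $l/2$ nontrivial critical orbits with $\|u\|_\e^2\le Cl$.
\end{Lem}

\begin{proof}
By $(f_4)$,
\begin{equation}\label{AR}
\hat J_\e(u)-\frac1\theta\hat J_\e'(u)u\ge\frac\ell2\|u\|_\e^2.
\end{equation}
So a Palais--Smale sequence is bounded, and we may assume that $u_n\rightharpoonup u$. Since $\chi$ has compact support, testing with $u_n-u$ gives $\|u_n-u\|_\e^2\le\ell\|u_n-u\|_\e^2+o(1)$. Thus the Palais--Smale condition holds. Also $\hat J_\e(u)\ge\frac14\|u\|_\e^2$ on a small closed ball about $0$, whose boundary we call $\mathbb S$.

As $N\ge2$, the set $\{\chi(\e\,\cdot)=1\}$ contains $l$ disjoint unit balls. Place in each a translate $w_j$ of a fixed nonzero function in $C_c^\infty(B_1)$. For real $t_j$ we have $\|\sum t_jw_j\|_\e^2\le C\|\sum t_jw_j\|_{H^1}^2\le C\sum t_j^2$, whence
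\[
\hat J_\e\Big(\sum t_jw_j\Big)\le\sum(Ct_j^2-c|t_j|^\theta+C)\le C_*l.
\]
The left side is negative when $\sum t_j^2$ is large.

We use Benci's pseudo-index \cite{B}. For a closed symmetric set $Y$, let $\iota(Y)$ be the minimum of the Krasnoselskii genus $\gen(H(Y)\cap\mathbb S)$ over all odd homeomorphisms $H$ of $\h$ that are the identity on $\{\hat J_\e\le0\}$. Then $\iota(\{\hat J_\e\le c\})$ vanishes for small $c>0$. By the Borsuk--Ulam theorem in the span of the $w_j$, it is at least $l$ for $c=C_*l$. If $K_c$ is the critical set at level $c>0$, the odd deformation lemma \cite[Theorem A.4]{R} gives $\eta>0$ with
\[
\iota(\{\hat J_\e\le c+\eta\})\le\iota(\{\hat J_\e\le c-\eta\})+\gen(K_c).
\]
A finite union of nontrivial orbits has genus at most $2$. So the levels in $(0,C_*l]$ carry at least $l/2$ critical orbits. The norm bound follows from \eqref{AR}.
\end{proof}

From now on, $u$ is a critical point of $\hat J_\e$, and constants are independent of $u$. By Lemma \ref{kato}, $u$ is bounded. Put
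\[
W=\hat f(\e x,|u|^2),\quad\mathbf e=(1+W)|u|^2,\quad E=\int\mathbf e,\quad h=\chi(\e x)f(|u|^2)|u|\,1_{\{|u|>a_0\}}.
\]
Since $\int W|u|^2=\|u\|_\e^2$, we have $E\le C\|u\|_\e^2$. Moreover
\begin{equation}\label{hb}
h\le C|u|^{q-1},\qquad h+h^{q/(q-1)}\le C\mathbf e.
\end{equation}
Let $G$ be the kernel of $((-\Delta)^s+V_1/2)^{-1}$. By \cite[Theorem 3.3]{FQT},
\[
0<G(x)\le C\min\{|x|^{2s-N},|x|^{-N-2s}\}.
\]

\begin{Lem}\label{reg}
We have $|u|\le G*h$ and $|u|_1\le CE$. There is $\eta_0>0$ such that, for every $x$,
\[
\int\frac{\mathbf e(z)\,dz}{(1+|z-x|)^{N+2s}}\le\eta_0\quad\Longrightarrow\quad|u|\le a_0\ \text{ in }B_1(x).
\]
\end{Lem}

\begin{proof}
Since $W|u|\le\frac{V_1}2|u|+h$, inequality \eqref{K} gives $(-\Delta)^s|u|+\frac{V_1}2|u|\le h$. Testing with $(|u|-G*h)_+$ shows that $|u|\le G*h$. The $L^1$ bound follows.

Call $\eta$ the integral in the statement. For $1\le\rho'<\rho\le2$,
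\[
|u|\le G*(h1_{B_\rho(x)})+C_{\rho-\rho'}\,\eta\quad\text{in }B_{\rho'}(x).
\]
Suppose that $h$ is small in $L^{1/t}(B_\rho(x))$, meaning that its norm tends to $0$ with $\eta$. If $t<2s/N$, then $u$ is small in $L^\infty(B_{\rho'}(x))$. Otherwise, Young's inequality and \eqref{hb} show that $h$ is small in $L^{1/t'}(B_{\rho'}(x))$ whenever $(q-1)(t-2s/N)<t'\le1$.

By \eqref{hb} we can start from $t=(q-1)/q$. Because $q<p$, this number lies below the repelling fixed point of $t\mapsto(q-1)(t-2s/N)$. So we reach $t<2s/N$ after a fixed number of steps.
\end{proof}

Next comes the magnetic Pohozaev identity.

\begin{Lem}\label{poh}
Let $X\in C_c^\infty(\R^N,\R^N)$ and $\psi\in C_c^\infty(\R^N,\R)$ be supported in a closed ball $K\subset\Lambda/\e$ near which $V_\e$ is $C^1$. Put
\[
\mathcal Lk=2\langle\dive X\rangle k+\dd X\cdot\nabla k,\qquad\dot\Phi=\dd X\cdot A(\e\hat x)+\e(x-y)\cdot A'(\e\hat x)\langle X\rangle-\dd\psi,
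\]
and $\mathbf j=\Im(\overline{u(x)}e^{\imath\Phi}u(y))$. Then
\begin{equation}\label{Poh}
\begin{split}
0={}&\frac12\iint|Du|^2\mathcal Lk+\iint k\,\mathbf j\,\dot\Phi+\int\dive X\,\big(V_\e|u|^2-\hat F(\e x,|u|^2)\big)\\
&+\e\int X\cdot(\nabla V)(\e x)\,\Big(|u|^2-\zeta'(V_\e)(F-\tilde F)(|u|^2)\Big).
\end{split}
\end{equation}
\end{Lem}

\begin{proof}
In this proof constants may depend on all the data. For small $t$ let $x_t=x+tX(x)$, and define $\Pi_tw$ by $(\Pi_tw)(x_t)=e^{\imath t\psi(x)}w(x)$. Change variables in $\|\Pi_tw\|_\e^2$. The kernel becomes a kernel $k_t$ with $|\partial_tk_t|\le Ck$, and the phase becomes $\Phi_t=\Phi(x_t,y_t)-t\,\dd\psi$. Their derivatives at $t=0$ are $\mathcal Lk$ and $\dot\Phi$.

By $(A)$ we have $|\partial_t\Phi_t|\le C|x-y|$, and $\partial_t\Phi_t=0$ unless $x$ or $y$ lies in $K$. For the corresponding difference $D_t$,
\[
\big|\partial_t|D_tw|^2\big|\le2|\partial_t\Phi_t|\,|w(y)|\min\{|D_tw|,|w(x)|\}.
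\]
For $|x-y|\le1$ we use $|D_tw|\le|Dw|+C|x-y||w(y)|$. For $|x-y|>1$ we use that $|z|k(z)$ is square integrable on $\{|z|>1\}$. It follows that
\[
\|\Pi_tw\|_\e^2=(1+O(t))\|w\|_\e^2\quad\text{uniformly in }w.
\]
By dominated convergence, the right side of \eqref{Poh} is the derivative of $2\hat J_\e(\Pi_tu)$ at $t=0$.

We show that this derivative vanishes. By polarization and the same change of variables,
\[
\hat J_\e'(\Pi_tu)\Pi_tw=\hat J_\e'(u)w+O(t)\|w\|_\e,
\]
so $\|\hat J_\e'(\Pi_tu)\|=O(t)$. Let $v_t=\Pi_tu-u$, which is supported in $K$. Since $u$ is bounded and $z\mapsto\hat f(x,|z|^2)z$ is locally Lipschitz, we obtain
\[
\|v_t\|_\e^2\le C|t|\|v_t\|_\e+C|v_t|_2^2.
\]
By compactness of the local embedding, $|v_t|_2\le\eta\|v_t\|_\e+C_\eta\|v_t\|_{H^{-1}}$ for every $\eta>0$. Moving $\Pi_t$ onto a test function shows that $\|v_t\|_{H^{-1}}=O(t)$. Hence $\|v_t\|_\e=O(t)$, and therefore $\hat J_\e(\Pi_tu)-\hat J_\e(u)=O(t^2)$.
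\end{proof}

Fix $x_0\in\Sigma/\e$. After applying $T_{\e,x_0}^{-1}$ and translating the coefficients, we may assume that $x_0=0$ and $A(0)=0$. All estimates below are uniform in $x_0$. Set
\[
\omega(r)=r+\sup\{|A'(x)-A'(y)|:y\in\Sigma,\ |x-y|\le3r\}.
\]
Let $\omega_s=0$ if $s>1/2$, and $\omega_s=\omega$ if $s\le1/2$. Given a radius $\rho$, put
\[
\lambda(x)=1+\big||x|-\rho\big|,\qquad\cT=\cT(\rho)=\int\mathbf e\,\lambda^{-1-s},\qquad\cU=\cU(\rho)=\int\mathbf e\,\lambda^{-2s}.
\]
The point of the next estimate is that it is quadratic in $\cT$.

\begin{Lem}\label{key}
There are $r_0,\eta_1>0$ with the following property. If $r\le r_0$, $R=r/\e\ge100$, $\rho\in[R/2,R]$ and $\cT\le\eta_1$, then
\[
\int_{B_\rho}\mathbf e\le C\mathcal B,\qquad\text{where}\quad\mathcal B=\e^{-1}\cT^2+\cU+E^2R^{1-N-2s}+\omega_s(r)E^2.
\]
\end{Lem}

\begin{proof}
\emph{Step 1: estimates near the sphere.} Since $\lambda(z)\le\lambda(x)(1+|z-x|)$, Lemma \ref{reg} shows that $|u|\le a_0$ and $h=0$ on $\{\lambda\le10\}$ if $\eta_1$ is small. Therefore $|u|\le G*h\le C\cT$ on $\{\lambda\le9\}$.

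We also have $G*\lambda^{-1-s}\le C\lambda^{-1-s}$. This is clear for the part $|z|\le\lambda(x)/2$ of the convolution. For the rest, integration over spheres gives $\int_{B_L(x)}\lambda^{-1-s}\le CL^{N-1}$, and a dyadic sum gives the bound $C\lambda(x)^{-1-2s}$. Consequently $\int|u|\lambda^{-1-s}\le C\cT$.

Let $\mathcal D$ be the set of pairs $(x,y)$ that are separated by $\partial B_\rho$ or satisfy $\min\{\lambda(x),\lambda(y)\}\le9$. On $\mathcal D$, both $\lambda(x)$ and $\lambda(y)$ are at most $9(1+|x-y|)$. As $N+2s\ge2(1+s)$, we obtain
\begin{equation}\label{s1}
\int_{\{\lambda\le9\}}|u|^2+\iint_{\mathcal D}\frac{|u(x)||u(y)|}{(1+|x-y|)^{N+2s}}\le C\cT^2.
\end{equation}

Let $\xi=\min\{1,(5-\lambda)_+\}$ and test the equation with $\xi^2u$. Since $W\le V_\e$ on the support of $\xi$, \eqref{id2} and \eqref{s1} give
\begin{equation}\label{s2}
\iint_{\{\lambda\le4\}^2}k|Du|^2\le\iint k\,(\dd\xi)^2|u(x)||u(y)|\le C\cT^2.
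\end{equation}

Now take a smooth $\phi$ with $1_{B_\rho}\le\phi\le1_{B_{\rho+1}}$ and $\|\phi\|_{C^2}\le C$. Then $|(-\Delta)^s\phi|\le C\lambda^{-2s}$. Testing with $\phi u$ and using \eqref{id1}, we find
\begin{equation}\label{s3}
\mathcal E:=\frac12\iint k\langle\phi\rangle|Du|^2\le\int\phi W|u|^2+C\cU.
\end{equation}
We shall use \eqref{Poh} with
\[
X=\phi Y,\qquad Y(x)=\kappa\e x-\nu,\qquad\nu=\frac{\nabla V(0)}{|\nabla V(0)|},\qquad\psi(x)=-\e\phi(x)\,x\cdot A'(0)\nu.
\]
Here $\kappa\in(0,1]$ will be chosen in Step 4, and until then constants do not depend on it.

\emph{Step 2: the kinetic term.} We have $\dd X=\kappa\e\langle\phi\rangle(x-y)+\dd\phi\,Y(\hat x)$ and $z\cdot\nabla k(z)=-(N+2s)k(z)$. Therefore
\[
\mathcal Lk=(N-2s)\kappa\e\langle\phi\rangle k+\mathcal Rk,\qquad\mathcal Rk:=2\langle Y\cdot\nabla\phi\rangle k+\dd\phi\,Y(\hat x)\cdot\nabla k.
\]
With a smooth radial cut-off, write $k=k_0+k_1$, where $k_0=0$ outside $B_1$ and $k_1=0$ in $B_{1/2}$. The function $\mathcal Rk_0$ is bounded by $Ck$ and supported in $\{\lambda\le3\}^2$. By \eqref{s2} it contributes $O(\cT^2)$.

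The function $\mathcal Rk_1$ is symmetric, supported in $\mathcal D$, and bounded by $C(1+|x-y|)^{-N-2s}$. Expand $|Du|^2$. By \eqref{s1} the mixed term contributes $O(\cT^2)$. For the two squares, an integration by parts gives
\[
\int\mathcal Rk_1\,dy=|k_1|_1\,Y(x)\cdot\nabla\phi(x)+\frac{\kappa\e}2\int k_1\big((y-x)\cdot\nabla\phi(y)+N\dd\phi\big)\,dy.
\]
The last integral is $O(\lambda(x)^{-2s})$, since the support of $\nabla\phi$ meets $B_L(x)$ in measure at most $CL^{N-1}$. Altogether,
\begin{equation}\label{s4}
\frac12\iint|Du|^2\mathcal Lk=(N-2s)\kappa\e\,\mathcal E+O(\cT^2+\e\,\cU).
\end{equation}

\emph{Step 3: the magnetic term.} We have $\dot\Phi=0$ unless one of $x,y$ lies in $B_{\rho+1}$. If the other lies outside $B_{3R}$, then $|x-y|\ge R$, and $|\dot\Phi|\le C\e|x-y|$ by $(A)$ and $A(0)=0$. Since $|u|_1\le CE$, these pairs contribute $O(\e E^2R^{1-N-2s})$.

For $x,y\in B_{3R}$ we use $\langle X\rangle=\langle\phi\rangle Y(\hat x)+\frac14\kappa\e\,\dd\phi\,(x-y)$ to get
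\[
\dot\Phi=\e\langle\phi\rangle(x-y)\cdot\big(\kappa A(\e\hat x)+A'(\e\hat x)Y(\hat x)+A'(0)\nu\big)+O(|\dd\phi|).
\]
The vector in parentheses is $O(\omega(r))$; this cancellation is the reason for our choice of $\psi$. Let $\phi_*=\min\{\phi(x),\phi(y)\}=\langle\phi\rangle-\frac12|\dd\phi|$. Then
\[
|\dot\Phi|\le C\e\omega(r)\phi_*|x-y|+C|\dd\phi|.
\]
We use $|\mathbf j|\le|Du||u(x)|$ for $|x-y|\le1$, and $|\mathbf j|\le|u(x)||u(y)|$ for $|x-y|>1$. By \eqref{s1} and \eqref{s2}, $\iint k|\mathbf j||\dd\phi|\le C\cT^2$.

In $\iint k|\mathbf j|\phi_*|x-y|$, the region $|x-y|\le1$ gives at most $C(\mathcal E+\int\phi|u|^2)$. The region $|x-y|>1$ gives at most $C\int\phi|u|^2$ if $s>1/2$, because $|z|k(z)$ is then integrable at infinity. For any $s$ it gives at most $C|u|_1^2$. With \eqref{s3}, we conclude that
\begin{equation}\label{s5}
\Big|\iint k\,\mathbf j\,\dot\Phi\Big|\le C\e\Big(\omega(r)\int\phi\,\mathbf e+\mathcal B\Big).
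\end{equation}

\emph{Step 4: conclusion.} Let $\gamma_0=\frac12\min_\Sigma|\nabla V|$. For small $r_0$ we have $Y\cdot(\nabla V)(\e x)\le-\gamma_0$ in $B_{2R}$. Since $\zeta'\le0$ and $F\ge\tilde F$, the last term of \eqref{Poh} is at most $-\e\gamma_0\int\phi|u|^2$. In the third term, $\dive X=N\kappa\e\phi+Y\cdot\nabla\phi$, and the part containing $\nabla\phi$ is $O(\cT^2)$ by \eqref{s1}.

Divide \eqref{Poh} by $\kappa\e$ and insert \eqref{s3}, \eqref{s4} and \eqref{s5}:
\[
\Big(\frac{\gamma_0}\kappa-C\Big)\int\phi|u|^2+N\int\phi\hat F\le(N-2s)\int\phi W|u|^2+\frac C\kappa\Big(\omega(r)\int\phi\,\mathbf e+\mathcal B\Big).
\]
By $(f_4)$ we have $N\hat F\ge\frac{2N}qW|u|^2-C|u|^2$, and $\frac{2N}q>N-2s$. Fixing $\kappa$ small, we obtain
\[
\int\phi\,\mathbf e\le C\omega(r)\int\phi\,\mathbf e+C\mathcal B.
\]
The lemma follows once $r_0$ is small.
\end{proof}

We now iterate this estimate. For a small constant $\mu>0$, set
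\begin{equation}\label{choice}
\begin{aligned}
&r=r_0,&&E_\e=\mu r_0^2/\e&&\text{if }s>1/2,\\
&r=\e^{1/4},&&E_\e=\min\{\e^{-s/2},\omega(r)^{-1/4}\}&&\text{if }s\le1/2.
\end{aligned}
\end{equation}

\begin{Prop}\label{clear}
If $\mu$ is small enough, then for all small $\e$ every critical point of $\hat J_\e$ with $E\le E_\e$ solves \eqref{Pe}.
\end{Prop}

\begin{proof}
All terms $o(1)$ below are uniform in $u$ and $x_0$ as $\e\to0$. Note that $\e E\le\mu r^2$ in both cases of \eqref{choice}. Let $R=r/\e$, and for $0\le j\le j_*:=\lceil2\log_2(1/\e)\rceil$ put
\[
\rho_j=\frac R2\Big(1+\frac1{j+1}\Big),\qquad\Delta_j=\rho_j-\rho_{j+1}=\frac R{2(j+1)(j+2)},\qquad m_j=\int_{B_{\rho_j}}\mathbf e.
\]
Then $\Delta_j\ge\Delta:=cR/\log^2\e$. From \eqref{choice} we get $\e\Delta^2\to\infty$ and
\begin{equation}\label{small}
\e^{-1}E^2\Delta^{-2-2s}+E\Delta^{-2s}+E^2R^{1-N-2s}+\omega_s(r)E^2=o(1).
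\end{equation}
Indeed, up to powers of $|\log\e|$, the first three terms are $O(\e^{2s-1})$ if $s>1/2$ and $O(\e^s)$ if $s\le1/2$. The last term is at most $\omega_s(r)^{1/2}$.

Average $\cT$ and $\cU$ over $\rho\in[\rho_{j+1},\rho_{j+1}+\Delta_j/2]$, treating $B_{\rho_j}$ and its complement separately. By Chebyshev's inequality, some $\rho$ in this interval satisfies both
\[
\cT\le C\big(m_j\Delta_j^{-1}+E\Delta^{-1-s}\big)\quad\text{and}\quad\cU\le C\big(m_j\Delta^{-s}+E\Delta^{-2s}\big).
\]
If $\cT\le\eta_1$, then Lemma \ref{key} and \eqref{small} give
\begin{equation}\label{rec}
m_{j+1}\le C\Big(\frac{m_j}{\e\Delta_j^2}+\Delta^{-s}\Big)m_j+\sigma,
\end{equation}
where $\sigma=o(1)$ does not depend on $j$.

We claim that $m_j\le2^{-j}E+2\sigma$ for $j\le j_*$. This is clear for $j=0$. If it holds for $j$, then, since $(j+2)^42^{-j}$ is bounded,
\[
\frac{m_j}{\Delta_j}+\frac{m_j}{\e\Delta_j^2}\le C\mu+o(1).
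\]
For small $\mu$ we thus have $\cT\le\eta_1$, and \eqref{rec} gives $m_{j+1}\le\frac12m_j+\sigma$. This proves the claim. Taking $j=j_*$ and returning to the original coordinates, we obtain
\[
\int_{B_{R/2}(x_0)}\mathbf e=o(1)\quad\text{for all }x_0\in\Sigma/\e.
\]

Since also $ER^{-N-2s}=o(1)$, Lemma \ref{reg} shows that $h=0$ within distance $R/4$ of $\Sigma/\e$. So if $h(z)\ne0$, then $\e z$ lies in $\{y\in\Lambda:V(y)<v\}$. On this set $\chi=1$, and its boundary is contained in $\Sigma$. Therefore $|x-z|\ge R/4$ whenever $\chi(\e x)<1$ and $h(z)\neq0$. For such $x$,
\[
|u(x)|\le G*h(x)\le CER^{-N-2s}\le a_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The critical points given by Lemma \ref{minimax} satisfy $E\le C_1l$, where we may take $C_1\ge1$. Choose $l=\lfloor E_\e/C_1\rfloor$, which lies between $1$ and $1/\e$ for small $\e$. By Proposition \ref{clear}, all these critical points solve \eqref{Pe}. Hence
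\[
\mathfrak n(\e)\ge\tfrac12\lfloor E_\e/C_1\rfloor.
\]
For $s>1/2$ this proves (i). For $s\le1/2$ we have $E_\e\to\infty$. If $A'$ is locally H\"older continuous, then $E_\e$ is bounded below by a negative power of $\e$. This proves (ii).
\end{proof}

\end{document}
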